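# FORM FACTOR REPRESENTATION OF ISING CORRELATIONS ON STRIPS AND INHOMOGENEOUS CYLINDERS WITH A MIRROR LINE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorized form factor expansion of the Ising model on a uniform cylinder is extended to lattices with no translation invariance across the axis. A mirror line parallel to the axis is sufficient. The ferromagnetic couplings may vary arbitrarily from row to row, and the cylinder may be cut open to a strip with free or fixed edges. All matrix elements of the spin on the mirror line are products that depend only on the one-particle levels. For strips, convergence of the low levels is shown to imply convergence of the normalized correlation function. This gives the scaling function of the central row of a uniform strip, including its amplitude, throughout the critical region.

PACS: 05.50.+q, 11.10.-z

## 1 Introduction

The spin correlation function of the planar Ising model is a sum over multiparticle states with factorized amplitudes [1]. Bugrij [2] showed that this structure survives on a cylinder with $N$ sites on its circumference. For two spins on a line parallel to the axis he obtained

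$$G(r)=\mathrm{const}\cdot e^{-r/\Lambda}\sum_n\frac1{n!N^n}\sum_{q_1,\dots,q_n}\prod_{i=1}^n\frac{e^{-r\gamma_i-\eta_i}}{\sinh\gamma_i}\prod_{i<j}\frac{\sin^2\frac{q_i-q_j}2}{\sinh^2\frac{\gamma_i+\gamma_j}2}.\tag{1.1}$$

Here the $q_i$ are multiples of $2\pi/N$, the $\gamma_i$ are one-particle energies, and $\eta_i$, $1/\Lambda$ are finite-size corrections. Bugrij and Lisovyy [3] conjectured all spin matrix elements on the periodic lattice; the continuum version is in [4]. The conjecture was proved in [5, 6] and extended to the general uniform free-fermion model in [7]. These works all use translation invariance around the cylinder.

Less is known without this invariance. Bajnok and Liu [8] recently found factorized form factors for one inhomogeneous system, the interface between two dual phases in the scaling limit. For central rows of symmetric layered square lattices, Au-Yang and Perk [9, 10] wrote $G(r)$ as a Toeplitz determinant. Day's formula [11] turns such a determinant with a rational symbol into a sum over its roots, but does not locate the roots or give matrix elements between excited states. The scaling limit for the central row of a single uniform strip is posed as an open problem in [9, Section 4.1].

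The present paper shows that a reflection symmetry is enough for complete factorization. Take a ferromagnet with $N$ rows which is periodic along the axis and symmetric about one row. The precise class is given in Section 2. In the sectors even and odd under spin reversal, the transfer matrix has the eigenvalues

$$\lambda_S=\exp\Big(\tfrac12\sum_{i=1}^N\varepsilon_ia_i\Big),\qquad \lambda'_T=\exp\Big(\tfrac12\sum_{j=1}^N\varepsilon'_jb_j\Big),\qquad a_1>b_1>\dots>a_N>b_N .\tag{1.2}$$

The sets $S,T\subset\{1,\dots,N\}$ list the indices at which the signs $\varepsilon_i$, $\varepsilon'_j$ are $+1$. Write $[u]=\sinh(u/2)$. The spin of the mirror row connects only states with $|S|=|T|$, and its squared matrix element is

$$\Phi(S,T)=\frac{\displaystyle\prod_{i,j:\ \varepsilon_i\ne\varepsilon'_j}\big|[a_i-b_j]\big|}{\displaystyle\prod_{i<l:\ \varepsilon_i\ne\varepsilon_l}[a_i-a_l]\prod_{j<l:\ \varepsilon'_j\ne\varepsilon'_l}[b_j-b_l]}\,.\tag{1.3}$$

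The couplings enter only through the levels. On a uniform cylinder every row is a mirror row, so (1.3) contains the result of [2]. For a strip with plus boundaries and one-particle energies $\gamma_1<\dots<\gamma_N$, it gives the magnetization of the central row:

$$\langle\sigma\rangle^2=\prod_{j,l=1}^N\Big(\sinh\frac{\gamma_j+\gamma_l}2\Big)^{(-1)^{j+l}}.\tag{1.4}$$

The scaling problem of [9] is solved by eqs. (5.3), (5.6) and (5.7).

Three known ideas are used. Folding an Ising model along a defect line, and the relation to the X-ray edge problem, appear in [12, 13]. Cauchy determinants for the overlap of two Fermi seas go back to Anderson [14]. The levels are located with the Gantmacher–Krein theory of oscillatory matrices [15].

Section 2 defines the model and folds it. Section 3 proves (1.3) and its analogue for a mirror line lying between two rows. Section 4 derives the expansion of the correlation function, and Section 5 treats the scaling limit. The estimates needed there are proved in the Appendix.

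## 2 The Model

Label the rows by $y\in\mathbb Z_N$, $N\ge2$. Let $s_y$ be the spin operator of row $y$ and $C_y$ the operator that reverses it. A bond of strength $K$ along a row contributes $e^{K^*C_y}$ to the transfer matrix, up to a constant, where $\tanh K^*=e^{-2K}$. A bond between rows contributes $e^{Ks_ys_{y+1}}$. Denote the operators

$$C_0,\ s_0s_1,\ C_1,\ s_1s_2,\ \dots,\ C_{N-1},\ s_{N-1}s_0,$$

in this cyclic order, by $h_m$, $m\in\mathbb Z_{2N}$. There are two choices of origin.

* **Case I:** $h_0=C_0$. The mirror line is row $0$, and the observed spin is $s=s_0$.
* **Case II:** $h_0=s_0s_1$. The mirror line runs between rows $0$ and $1$, and $s=s_1$.

The reflection sends $h_m$ to $h_{-m}$. The elementary symmetric layers are

$$E_m=e^{k'(h_m+h_{-m})}\quad(0<m<N),\qquad E_N=e^{k'h_N}.$$

We consider all transfer matrices of the form

$$V=We^{kh_0},\qquad k>0.\tag{2.1}$$

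Here $W$ is any finite product of layers $E_1,\dots,E_N$ that contains each of $E_1,\dots,E_{N-1}$ at least once. The order is arbitrary, and each layer has its own coupling $k'>0$.

This class includes the square lattice with arbitrary symmetric row-dependent couplings. Updating even and odd rows alternately, with transverse bonds after each update, gives the triangular lattice. The dual sequence gives the honeycomb lattice. If $E_N$ is absent, the lattice is a strip. Its edges are free when $h_N$ is a transverse bond. When $h_N=C_y$, row $y$ is frozen and acts as a fixed boundary for both edges.

The operator $U=\prod_yC_y$ commutes with $V$ and anticommutes with $s$. So $s$ maps the even subspace $U=1$ onto the odd one, and it suffices to study $V$ and $sVs$ on the even subspace. There

$$h_m^2=1,\qquad h_mh_{m+1}=-h_{m+1}h_m,\qquad \prod_{m\ \rm even}h_m=\prod_{m\ \rm odd}h_m=1,\tag{2.2}$$

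and all other pairs commute. These relations have a unique representation of dimension $2^{N-1}$. Indeed, $h_1,\dots,h_{2N-2}$ generate a Clifford algebra with $2N-2$ generators, which is a full matrix algebra of that order, and the other two operators are products of them.

To fold the lattice, take $N$ complex fermions $c_j$ with occupation numbers $n_j$, and put

$$\psi_j=c_j^\dagger-(-1)^jc_j,\qquad \bar\psi_j=c_j^\dagger+(-1)^jc_j .$$

These $2N$ operators anticommute with each other. Define

$$h_0=\bar\psi_1\psi_1,\quad h_m=(-1)^m\psi_m\psi_{m+1},\quad h_{-m}=(-1)^{m+1}\bar\psi_m\bar\psi_{m+1},\quad h_N=\bar\psi_N\psi_N,\tag{2.3}$$

where $0<m<N$. The squares and commutation rules in (2.2) hold. Let $z_j=\bar\psi_j\psi_j=(-1)^{j+n_j}$. Then $h_0=z_1$, $h_mh_{-m}=z_mz_{m+1}$ and $h_N=z_N$, so both products in (2.2) equal $z_1\cdots z_N$. This equals $1$ when the particle number has the parity of

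$$n_*=\lceil N/2\rceil .$$

We identify the even subspace with this half of the Fock space.

The symmetric combinations conserve the particle number:

$$h_0=2n_1-1,\qquad h_m+h_{-m}=2(c_m^\dagger c_{m+1}+c_{m+1}^\dagger c_m),\qquad h_N=(-1)^{N-1}(2n_N-1).$$

Hence $V$ acts on $n$-particle states as $(\det A)^{-1/2}\wedge^nA$, with the $N\times N$ matrix

$$A=A_WD,\qquad D=\mathrm{diag}(e^{2k},1,\dots,1).\tag{2.4}$$

The matrix $A_W$ is obtained from $W$ by replacing $E_m$ with the block

$$\begin{pmatrix}\cosh2k'&\sinh2k'\\ \sinh2k'&\cosh2k'\end{pmatrix}$$

in positions $m,m+1$, and $E_N$ with $\mathrm{diag}(1,\dots,1,e^{2k'(-1)^{N-1}})$. In the same way $V'=We^{-kh_0}$ corresponds to $B=A_WD^{-1}$.

In case I the spin anticommutes with $h_0$ only. In case II it anticommutes with $h_1$ only, while $\psi_1=c_1^\dagger+c_1$ anticommutes with exactly $h_0$ and $h_1$. Therefore, on the even subspace,

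$$sVs=V'\quad\text{(case I)},\qquad sVs=\psi_1V'\psi_1\quad\text{(case II)}.\tag{2.5}$$

## 3 The form factors

We use the following results of Gantmacher and Krein [15]. Suppose a nonsingular matrix has nonnegative minors and positive entries next to the diagonal. Then its eigenvalues are simple and positive, and some power of it has all minors positive. If a matrix has all minors positive, its eigenvalues are strictly interlaced by those of the submatrix without the first row and column.

Every factor of $A$ has nonnegative minors and a positive diagonal, and every block occurs. So these results apply to $A$. Let $e^{a_1}>\dots>e^{a_N}$ be its eigenvalues, and let $u_i,v_i$ be its left and right eigenvectors, with $u_iv_l=\delta_{il}$. The numbers $d_i=u_i(1)v_i(1)$ are the residues of the $(1,1)$ entry of the resolvent of any positive power of $A$. By interlacing, $d_i>0$.

With $\mathbf e=(1,0,\dots,0)^{\mathsf T}$ we have

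$$A-B=(1-e^{-4k})A\,\mathbf{ee}^{\mathsf T}=(e^{4k}-1)B\,\mathbf{ee}^{\mathsf T},\tag{3.1}$$

and so

$$\frac{\det(\lambda-B)}{\det(\lambda-A)}=1+(1-e^{-4k})\sum_i\frac{d_ie^{a_i}}{\lambda-e^{a_i}} .\tag{3.2}$$

The residues are positive and the value at $\lambda=0$ is $e^{-4k}>0$. There is therefore one zero between consecutive poles and one in $(0,e^{a_N})$. Thus the eigenvalues $e^{b_j}$ of $B$ interlace as stated in (1.2). Denote the eigenvectors of $B$ by $u'_j,v'_j$, and put $d'_j=u'_j(1)v'_j(1)$.

Now compare residues in (3.2), using $e^a-e^b=2e^{(a+b)/2}[a-b]$ and $\sum_i(a_i-b_i)=4k$. Do the same with $A$ and $B$ interchanged. The result is

$$d_i=\frac{\kappa_i}{\sinh2k},\qquad d'_j=\frac{\kappa'_j}{\sinh 2k},\qquad
\kappa_i=\frac{\prod_j|[a_i-b_j]|}{\prod_{l\ne i}|[a_i-a_l]|},\qquad \kappa'_j=\frac{\prod_i|[a_i-b_j]|}{\prod_{l\ne j}|[b_j-b_l]|}.\tag{3.3}$$

Normalize the eigenvectors by

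$$u_i(1)=\sqrt{d_i}\,e^{k-a_i/2},\qquad v'_j(1)=\sqrt{d'_j}\,e^{k+b_j/2}.\tag{3.4}$$

Then $v_i(1)$ and $u'_j(1)$ are given by the same expressions with the signs of the exponents reversed. Evaluate the first form of (3.1) between $u_i$ and $v'_j$, and the second between $u'_j$ and $v_i$. This gives

$$u_iv'_j=u'_jv_i=\Gamma_{ij},\qquad \Gamma_{ij}=\frac{\sqrt{\kappa_i\kappa'_j}}{[a_i-b_j]} .\tag{3.5}$$

Let $|S\rangle=\bigwedge_{i\in S}v_i$ and $|T\rangle'=\bigwedge_{j\in T}v'_j$, with the indices increasing. By (2.5), a complete set of eigenvectors of $V$ consists of

* the even vectors $|S\rangle$, with $|S|\equiv n_*\pmod 2$;
* in case I, the odd vectors $s|T\rangle'$, with $|T|\equiv n_*\pmod 2$;
* in case II, the odd vectors $s\psi_1|T\rangle'$, with $|T|\equiv n_*+1\pmod 2$.

Their eigenvalues are (1.2). Let $F_{ST}$ and $F_{TS}$ be the entries of $s$ in this basis. The product $F_{ST}F_{TS}$ does not depend on the normalization of the vectors.

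**Case I.** Both entries vanish unless $|S|=|T|=n$. In that case both equal the minor $\det(\Gamma_{ij})_{i\in S,j\in T}$. Cauchy's identity reads

$$\det\Big(\frac1{[a_i-b_j]}\Big)=\mathcal C(S,T),\qquad \mathcal C(S,T)=\frac{\prod_{i<l\in S}[a_i-a_l]\prod_{j<l\in T}[b_l-b_j]}{\prod_{i\in S,\,j\in T}[a_i-b_j]}.\tag{3.6}$$

Consider the expression $\mathcal C^2\prod_{S}\kappa_i\prod_T\kappa'_j$. The factor $|[a_i-b_j]|$ occurs in it with the exponent $1_{i\in S}+1_{j\in T}-2\cdot1_{i\in S}1_{j\in T}$. This is $1$ if $\varepsilon_i\neq\varepsilon'_j$ and $0$ otherwise. Likewise $[a_i-a_l]$ has exponent $-1$ if $\varepsilon_i\ne\varepsilon_l$ and $0$ otherwise, and the same holds for $[b_j-b_l]$. So this expression is $\Phi(S,T)$, whatever the sizes of $S$ and $T$. Reading off the sign from (1.2), we obtain

$$F_{ST}=F_{TS}=(-1)^{n(n-1)/2+\#\{(i,j)\in S\times T:\ i>j\}}\sqrt{\Phi(S,T)} .\tag{3.7}$$

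This proves (1.3). Since the signs are included, (3.7) determines every multipoint function on the mirror row.

**Case II.** Now $F_{ST}=\langle S|c_1^\dagger+c_1|T\rangle'$, which vanishes unless $|S|-|T|=\pm1$. Let $|S|=|T|+1$. Then $F_{ST}$ and $F_{TS}$ are the determinants of $(\Gamma_{ij})$ bordered by the first column $u_i(1)$ and $v_i(1)$ respectively. Add one level $b$ to (3.6) and let $b\to\mp\infty$. This gives

$$\det\Big(e^{\mp a_i/2},\ \frac1{[a_i-b_j]}\Big)=\exp\Big\{\pm\tfrac12\Big(\sum_Tb_j-\sum_Sa_i\Big)\Big\}\,\mathcal C(S,T).$$

The exponential factors cancel in the product of the two determinants. By (3.3) and (3.4), one factor $1/\sinh2k$ remains. The case $|T|=|S|+1$ is the same, with a bordering row. Hence

$$F_{ST}F_{TS}=\frac{\Phi(S,T)}{\sinh2k},\qquad |S|-|T|=\pm1.\tag{3.8}$$

In both cases, on a lattice closed periodically after $M$ periods,

$$\langle\sigma_0\sigma_r\rangle=\frac{\sum_{S,T}F_{ST}F_{TS}\big(\lambda_S^{M-r}\lambda_T'^{\,r}+\lambda_S^{r}\lambda_T'^{\,M-r}\big)}{\sum_S\lambda_S^M+\sum_T\lambda_T'^{\,M}} .\tag{3.9}$$

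## 4 The ferromagnetic and paramagnetic regions

To let $M\to\infty$ we need the signs of the levels. Let $J=\mathrm{diag}(1,-1,1,\dots)$. Each $2\times2$ block in $A_W$ preserves the quadratic form $J$, and the factor coming from $E_N$ does not decrease it. Therefore

$$A^{\mathsf T}JA\ \ge\ J+(e^{4k}-1)\,\mathbf{ee}^{\mathsf T}.$$

Since $v_i(1)\neq0$, no $a_i$ vanishes. Let $v$ be in the span of the $v_i$ with $a_i>0$. Then $v^{\mathsf T}Jv\ge(A^{-n}v)^{\mathsf T}J(A^{-n}v)\to0$, so $J\ge0$ on this span. Similarly $J\le0$ on the span of the other $v_i$. The two dimensions are at most $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$, and they add up to $N$. Thus

$$a_{n_*}>0>a_{n_*+1}.\tag{4.1}$$

By interlacing, $b_{n_*}$ is the only level whose sign depends on the couplings. This is the pattern of roots found numerically in [9] for the layered model studied there.

The leading even state is $S_0=\{1,\dots,n_*\}$. By the Perron–Frobenius theorem, the correlation function of the infinitely long lattice is

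$$G(r)=\sum_TF_{S_0T}F_{TS_0}\,(\lambda'_T/\lambda_{S_0})^r .$$

If a row is frozen, $V$ has two equivalent positive blocks, and $G$ is the correlation function with plus boundaries.

Put $\gamma_j=|b_j|$, and let $\chi_j=1$ for $b_j\ge0$ and $\chi_j=-1$ otherwise. Let $T_0=\{j:\chi_j=1\}$, and let $X$ be the symmetric difference of $T$ and $T_0$. Reversing the signs $\varepsilon'_j$, $j\in X$, in (1.3) gives

$$G(r)=\xi\,e^{-r/\Lambda}\sum_XF_X^2\prod_{j\in X}w_je^{-r\gamma_j},\qquad F_X=\prod_{j<l\in X}|[b_j-b_l]|^{\chi_j\chi_l},\tag{4.2}$$

$$\frac1\Lambda=\frac12\sum_i\big(|a_i|-|b_i|\big),\qquad w_j=\prod_i|[a_i-b_j]|^{\chi_j\,\mathrm{sgn}\,a_i}\prod_{l\ne j}|[b_j-b_l]|^{-\chi_j\chi_l}.\tag{4.3}$$

In case I, $\xi=\Phi(S_0,T_0)$ and the sum is over the sets $X$ with $\sum_X\chi_j=|T_0|-n_*$. There are two regions:

* For $b_{n_*}\ge0$ (ferromagnetic), $\sum_X\chi_j=0$ and the number of particles is even.
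* For $b_{n_*}<0$ (paramagnetic), $\sum_X\chi_j=-1$ and the number of particles is odd.

In case II, $\xi=\Phi(S_0,T_0)/\sinh 2k$ and $\sum_X\chi_j=|T_0|-n_*\pm1$.

On the uniform square cylinder (case I), $|a_i|$ and $|b_j|$ are Kaufman's energies [16] at antiperiodic and periodic momenta, and $b_{n_*}=2(K-K^*)$. Then (4.2) is (1.1) written in a basis of standing waves. Each pair of momenta $\pm q$ is replaced by one level with $\chi=1$ and one with $\chi=-1$.

A defect line requires no new calculation. Let $P_f$ and $P_b$ be the characteristic polynomials of $A$ and $B$ for the uniform cylinder, and change the coupling along the mirror row. Since $\det(\lambda-A)$ is affine in $e^{2k}$, the numbers $e^{a_i}$ are the roots of

$$(e^{2k}-e^{-2K^*})P_f+(e^{2K^*}-e^{2k})P_b .$$

The $e^{b_j}$ follow by $k\to-k$.

For a strip, $A_W^{\mathsf T}JA_W=J$. Hence $B^{\mathsf T}JA=J$ and $b_j=-a_{N+1-j}$, so $1/\Lambda=0$. Relabel the energies so that $0<\gamma_1<\dots<\gamma_N$. Interlacing shows that they are distinct and that $\chi_j=(-1)^{N-j+1}$.

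From now on we consider case I. Let $Q=0$ for even $N$ (plus boundaries) and $Q=1$ for odd $N$ (free boundaries). Put $x_j=\sinh^2(\gamma_j/2)$. Using $[\gamma_j+\gamma_l][\gamma_j-\gamma_l]=x_j-x_l$, we find

$$\xi=\prod_{j,l=1}^N[\gamma_j+\gamma_l]^{(-1)^{j+l}},\qquad w_j=\frac1{\sinh\gamma_j}\prod_{l\ne j}|x_j-x_l|^{(-1)^{j+l+1}},\tag{4.4}$$

$$F_X=\prod_{\substack{j<l\in X\\ l-j\ \rm even}}[\gamma_l-\gamma_j]\prod_{\substack{j<l\in X\\ l-j\ \rm odd}}\frac1{[\gamma_l+\gamma_j]} .\tag{4.5}$$

The sum in (4.2) is over the sets $X$ in which the number of odd indices exceeds the number of even ones by $Q$. For $Q=0$ the limit $r\to\infty$ gives (1.4).

## 5 The scaling limit

Take any sequence of case I strips with $N\to\infty$ and fixed $Q$. The lattice type and the couplings may change along the sequence. Assume only that, for some scale $\delta\to0$ and each fixed $j$,

$$\gamma_j/\delta\to\omega_j,\qquad\text{where}\quad 0<\omega_1<\omega_2<\cdots,\quad \omega_j\to\infty.\tag{5.1}$$

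Introduce

$$Z=\prod_lx_l^{(-1)^l},\qquad Y_j=\prod_{l\ne j}\Big|1-\frac{x_j}{x_l}\Big|^{(-1)^{j+l+1}},\qquad \mathcal N=\xi\Big(\frac{\delta Z}2\Big)^Q.\tag{5.2}$$

We claim that, for $r\delta\to\rho>0$, the ratio $G(r)/\mathcal N$ tends to the convergent series

$$\mathcal G(\rho)=\sum_X\prod_{j\in X}\frac{\omega_jy_je^{-\rho\omega_j}}2\prod_{\substack{j<l\in X\\ l-j\ \rm even}}(\omega_l-\omega_j)^2\prod_{\substack{j<l\in X\\ l-j\ \rm odd}}\frac1{(\omega_l+\omega_j)^2},\qquad y_j=\prod_{l\ne j}\Big|1-\frac{\omega_j^2}{\omega_l^2}\Big|^{(-1)^{j+l+1}}.\tag{5.3}$$

Here $X$ runs over the finite sets of positive integers with the same excess $Q$ of odd indices. The product $y_j$ is taken in order of increasing $l$.

To prove this, rewrite (4.4) as

$$w_j=\tfrac12Z^{(-1)^{j-1}}Y_j\tanh(\gamma_j/2).$$

The terms of $\ln Y_j$ with $l>j$ alternate in sign and decrease in modulus. The tail beginning at $l$ is therefore at most $|\ln(1-x_j/x_l)|$, and so $Y_j\to y_j$. For fixed $X$ the powers of $Z$ combine to $Z^Q$. The factors $\tanh(\gamma_j/2)$ supply $(\delta/2)^{|X|}$, and $F_X^2$ supplies $(\delta/2)^{Q-|X|}$. Hence each term of $G/\mathcal N$ tends to the corresponding term of (5.3).

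By (A3), the terms with $\sum_X\gamma_j>L\delta$ contribute at most $Ce^{-\rho L/4}$, uniformly along the sequence. By (5.1), the remaining terms involve a bounded set of indices. This proves the claim.

The normalization also has a simple form. Put

$$t_n=\sum_{j=1}^N(-1)^{j-1}e^{-n\gamma_j}.$$

Write $[u]=\frac12e^{u/2}(1-e^{-u})$ in (4.4) and (5.2), and expand the logarithms. The terms linear in the $\gamma_j$ and the powers of $2$ cancel, leaving

$$\ln\mathcal N=Q\ln\delta+\sum_{n\ge1}\frac{2Qt_n-t_n^2}n .\tag{5.4}$$

Now consider the uniform square lattice with coupling $K$. The free strip has $N$ rows, with $N$ odd. The plus strip has $N-1$ rows between its two boundaries, with $N$ even. Set $m=2(-1)^Q(K-K^*)$ and $\delta=1/N$, and take the limit

$$N\to\infty,\qquad Nm\to\mu\in\mathbb R,\qquad r/N\to\rho>0.\tag{5.5}$$

The Appendix shows that (5.1) holds with

$$\omega_j=\sqrt{\mu^2+p_j^2},\qquad \cos p_j+\mu\,\frac{\sin p_j}{p_j}=0,\qquad p_1^2<p_2^2<\cdots.\tag{5.6}$$

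For $\mu<-1$ the root $p_1$ is imaginary. The limit is

$$N^{1/4}G(r)\ \to\ 2^{3/8}\,\Xi\;\mathcal G(\rho),\qquad
\ln\Xi=\int_0^\infty\frac{d\tau}\tau\Big\{Q\big(2t(\tau)-e^{-\tau}\big)-t(\tau)^2+\frac{e^{-2\tau}}4\Big\},\tag{5.7}$$

where $t(\tau)=\sum_{j\ge1}(-1)^{j-1}e^{-\tau\omega_j}$.

To obtain the amplitude, compare $t_n$ with

$$\bar t_n=\tfrac12\big(e^{-n/N}-(-1)^N\beta^n\big),\qquad \beta=e^{-2(K+K^*)}.$$

With $\bar t_n$ in place of $t_n$, the series (5.4) is elementary. For both values of $Q$ it equals

$$\frac14\ln\Big(\frac2N\,\frac{1+\beta}{1-\beta}\Big)+o(1),$$

and $(1+\beta)/(1-\beta)\to\sqrt2$. This gives the factor $2^{3/8}N^{-1/4}$.

The difference of the two series is a Riemann sum in $\tau=n/N$. For fixed $\tau$ we have $\bar t_n\to e^{-\tau}/2$, and $t_n\to t(\tau)$ because the sum is alternating with decreasing terms. For $\tau\le1$ the integrand is bounded, by (A6). For $\tau>1$ it decays exponentially, since $0\le t_n\le e^{-n\gamma_1}$. Dominated convergence gives (5.7).

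The same argument shows that $N^{1/4}\langle\sigma\rangle^2\to2^{3/8}\Xi$ in the plus strip.

## 6 Conclusion

The results can be compared with two known cases. For $N=2$ the plus strip is a chain with coupling $K$ in a field $H$. Eq. (2.4) gives $\gamma_2-\gamma_1=2K^*$ and $\cosh\frac{\gamma_1+\gamma_2}2=\cosh H\cosh K^*$. Then (1.4) becomes the familiar

$$\langle\sigma\rangle^2=\frac{\sinh^2H}{\sinh^2H+e^{-4K}} .$$

At $\mu=0$ we have $\omega_j=\pi(j-\frac12)$ and $t(\tau)=1/(2\cosh\frac{\pi\tau}2)$. The Mellin transform of $\cosh^{-2}\tau$ is $2^{2-z}(1-2^{2-z})\Gamma(z)\zeta(z-1)$. Using it in (5.7) gives

$$N^{1/4}\langle\sigma\rangle^2\to2^{11/24}\pi^{1/4}e^{3\zeta'(-1)} .$$

This agrees, constant included, with the critical one-point formula of [17] at conformal radius $2N/\pi$.

The factorization found in [2] thus extends to the whole class (2.1). The reason is that, after folding, the spin changes the one-particle transfer matrix by a term of rank one. This also marks the limits of the method. It does not give products for rows away from the mirror line, or for lattices with several bonds on that line in one period. The scaling limit has been proved here for case I strips. For these, eq. (5.3) reduces any other choice of boundary fields or coupling profile satisfying (5.1) to finding the levels $\omega_j$.

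## Appendix

**The tail of the expansion.** Let $X$ be an allowed set in (4.5), and put $E=\sum_X\gamma_j$ and $t_{n,X}=\sum_X(-1)^{j-1}e^{-n\gamma_j}$. Since $[\gamma_l-\gamma_j]\le[\gamma_l+\gamma_j]$,

$$F_X^2\prod_{j\in X}\sinh\gamma_j\le\prod_{j,l\in X}[\gamma_j+\gamma_l]^{(-1)^{j+l}}\le\Big(\frac{e^E}2\Big)^Q\exp\Big(-\sum_{n\ge1}\frac{t_{n,X}^2}n\Big).$$

For $Q=1$ we have $t_{n,X}\ge1-nE$. The terms with $n\le1/E$ then show that the last sum is at least $\ln(1/E)-2$. So for both values of $Q$ the right side is at most $(4Ee^E)^Q$. The term of $G/\mathcal N$ labelled by $X$ is therefore at most

$$(8E/\delta)^Q\,e^{-(r-1)E}\prod_{j\in X}Y_j .\tag{A1}$$

To bound the $Y_j$, expand in partial fractions:

$$\frac{\prod_{l\ \rm even}(1-z/x_l)}{\prod_{l\ \rm odd}(1-z/x_l)}=R+\sum_{j\ \rm odd}\frac{Y_j}{1-z/x_j},$$

$$\frac{\prod_{l\ge3\ \rm odd}(1-z/x_l)}{\prod_{l\ \rm even}(1-z/x_l)}=R'+\sum_{j\ \rm even}\frac{Y_j}{(x_j/x_1-1)(1-z/x_j)} .$$

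The coefficients have these signs because zeros and poles alternate. The values $R,R'$ at infinity are nonnegative. Setting $z=0$ gives

$$\sum_jY_j\,x_1/x_j\le2.\tag{A2}$$

Let $\eta=\rho/4$. Since $x_j/x_1\le(\gamma_j/\gamma_1)^2e^{\gamma_j}$ and $\gamma_1/\delta\to\omega_1>0$, eq. (A2) shows that $\sum_jY_je^{-\eta\gamma_j/\delta}$ stays bounded. For small $\delta$, (A1) is at most $Ce^{-\eta E/\delta}\prod_XY_je^{-\eta\gamma_j/\delta}$. Summing over $X$, we obtain

$$\sum_{X:\ E>L\delta}(\text{term of }G/\mathcal N)\le Ce^{-\eta L}\exp\Big(\sum_jY_je^{-\eta\gamma_j/\delta}\Big)\le C'e^{-\eta L}.\tag{A3}$$

**The levels of the uniform strip.** The secular equation is classical [18]; we derive the form needed here. Unfold (2.4) to a chain of $2N$ sites, replacing $D$ by a $2\times2$ block on the two middle sites. The resulting matrix acts as $A$ on even vectors and as $B$ on odd ones. Its eigenvalues are therefore $e^{\pm\gamma_j}$.

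It is similar to $\mathcal T=\mathcal A_2^{1/2}\mathcal A_1\mathcal A_2^{1/2}$. Here $\mathcal A_1$ has blocks with coupling $K_1$ on the pairs $(1,2),(3,4),\dots$, and $\mathcal A_2$ has blocks with coupling $K_2$ on $(2,3),(4,5),\dots$. The couplings are $(K_1,K_2)=(K,K^*)$ for $Q=0$ and $(K^*,K)$ for $Q=1$. Thus $\sinh2K_1\sinh2K_2=1$ and $m=2(K_1-K_2)$.

Reversing the sign of all even-numbered components turns $\mathcal T$ into $\mathcal T^{-1}$. Hence the submatrix of $\mathcal T$ on the odd-numbered sites has the eigenvalues $\cosh\gamma_j$. This submatrix is symmetric and tridiagonal. Its diagonal is $\cosh2K_1,\ 1+\cosh m,\ \dots,\ 1+\cosh m$. Its off-diagonal is $1/(2\cosh K_2),\ \frac12,\ \dots,\ \frac12$.

Put $\alpha=e^{-m}$ and

$$\cosh\gamma(q)=1+\cosh m-\cos q .$$

We have $\alpha+\beta=2\cosh2K_1(\cosh2K_2-1)$ and $1-\alpha\beta=\cosh^{-2}K_2$. The three-term recursion for the determinant then shows that the levels are the values $\gamma(q)$ at the zeros of

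$$P_N(q)=\frac{\sin(N+1)q-(\alpha+\beta)\sin Nq+\alpha\beta\sin(N-1)q}{\sin q},\tag{A4}$$

a polynomial of degree $N$ in $\cos q$. For $\cos q\le-1$ its three terms have the same sign, so there are no zeros there. Since $\gamma_j>0$, all zeros satisfy $-m^2<q^2<\pi^2$.

In the limit (5.5),

$$\frac{P_N(p/N)}{1-\beta}\ \to\ \cos p+\mu\,\frac{\sin p}p,$$

locally uniformly in $p^2\in\mathbb C$. The zeros of the limit are real and simple in $p^2$. They are the eigenvalues of $-u''$ on $[0,1]$ with $u(0)=u'(1)+\mu u(1)=0$. Hurwitz's theorem now gives (5.6). At $p^2=-\mu^2$ the limit equals $e^\mu\ne0$, so $\omega_1>0$.

**The sums $t_n$.** For $0<q<\pi$, the zeros of (A4) are the points where

$$\theta(q)=Nq+\arg(e^{iq}-\alpha)+\arg(1-\beta e^{-iq})$$

is a multiple of $\pi$. With the principal branches, $\theta(\pi)=(N+1)\pi$ and

$$\theta'(q)=N+\frac{1-\alpha^2}{2|e^{iq}-\alpha|^2}+\frac{1-\beta^2}{2|e^{iq}-\beta|^2}.\tag{A5}$$

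The middle term is at most $\sinh|m|/(4\sin^2\frac q2)$ in modulus. Hence $\theta'\ge N/2$ for $q\ge L/N$, if the constant $L$ is large enough.

Counting the levels from the top, we see that $\gamma_j$ corresponds to $\theta=\pi j$ for $j_0\le j\le N$, where $j_0$ stays bounded. The levels $\gamma_1,\dots,\gamma_{j_0}$ are $O(1/N)$.

Regard $f=e^{-n\gamma}$ as a function of $\theta\in[\pi j_0,\pi(N+1)]$, and put $f_j=f(\pi j)$. Then $f_{N+1}=\beta^n$, and

$$\sum_{j=j_0}^N(-1)^{j-1}f_j=\frac{(-1)^{j_0-1}f_{j_0}-(-1)^N\beta^n}2+\frac12\sum_{j=j_0}^N(-1)^{j-1}(f_j-f_{j+1}).$$

The last sum is bounded by a constant times the supremum plus the total variation of

$$\frac{df}{d\theta}=-n\,e^{-n\gamma}\,\gamma'(q)\,\frac1{\theta'(q)} .$$

The factor $e^{-n\gamma}$ is monotone and at most $1$. Also $0\le\gamma'=\sin q/\sinh\gamma\le1$ and $0<1/\theta'\le2/N$. Both $\gamma'^2$ and $\theta'$ are rational functions of $\cos q$ of degree at most two, so each has at most three intervals of monotonicity. The last sum is therefore $O(n/N)$.

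Finally, $e^{-n\gamma_j}=1+O(n/N)$ for $j\le j_0$, and

$$\sum_{j<j_0}(-1)^{j-1}+\tfrac12(-1)^{j_0-1}=\tfrac12 .$$

Collecting the terms, we obtain

$$|t_n-\bar t_n|\le Cn/N,\qquad 1\le n\le N.\tag{A6}$$
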